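\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\begin{document}

\title{$\mathsf{SZK/rpoly}=\mathsf{ALL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every language has a classical, two-message, statistical zero-knowledge proof if the verifier holds polynomial-size randomized advice. This settles the main question left open by Aaronson's theorem that $\mathsf{PDQP/qpoly}=\mathsf{ALL}$. The same construction lowers the number of non-collapsing measurements in that theorem from $O(n\log n)$ to one. It also gives $\mathsf{NIQSZK/qpoly}=\mathsf{ALL}$, whereas $\mathsf{NIQSZK/rpoly}\subseteq\mathsf{PSPACE/poly}$. So there is a natural class that becomes all-powerful with quantum advice but not with randomized advice, which answers a question from 2006.
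\end{abstract}

A probability distribution on polynomial-length strings has enough parameters to store the truth table of any function $f:\bits^n\to\bits$, and so does a quantum state. Ordinary computers can't get the table back out: for example, $\mathsf{BQP/qpoly}\subseteq\mathsf{PP/poly}$ \cite{aar:adv}. Some stronger models can. Raz \cite{raz} showed that a two-message interactive proof suffices. Aaronson \cite{aar:pdqp} then showed that the seemingly much weaker class $\mathsf{PDQP}$ suffices as well. How weak can such a model be? This note concerns two candidates.\bigskip

\textbf{Few Non-Collapsing Measurements.} The class $\mathsf{PDQP}$ \cite{abfl} lets a quantum computer sample from its current state without disturbing it. In Aaronson's proof that $\mathsf{PDQP/qpoly}=\mathsf{ALL}$, the advice is a superposition over the graph of the multilinear extension of $f$. An ordinary measurement collapses it to a line through the input $x$. Then $O(n\log n)$ non-collapsing measurements collect enough points on the line to interpolate $f(x)$.

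Aaronson asked whether constantly many would do. He noted that explicit constant-query locally decodable codes of quasipolynomial length would give a positive answer. He also suggested, on the basis of the lower bound for two-query codes \cite{kw}, that algorithms of this kind might need at least two non-collapsing measurements.\bigskip

\textbf{Statistical Zero Knowledge.} The class $\mathsf{SZK}$ \cite{gmr,sv} is a classical subclass of $\mathsf{PDQP}$ \cite{abfl}. A typical problem in it is to decide whether an efficiently computable function is one-to-one or many-to-one. The question singled out at the end of \cite{aar:pdqp} is whether this is already enough to read a truth table out of advice. It was posed in three forms:
\begin{enumerate}
\item[(i)] for $\mathsf{QCSZK/qpoly}$, with a quantum verifier, quantum advice and classical messages;
\item[(ii)] for $\mathsf{SZK/rpoly}$, where everything is classical and the advice is a random sample;
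\item[(iii)] for the non-interactive class $\mathsf{NISZK/rpoly}$.
\end{enumerate}
The same paper recalls an older question \cite{aar:qma}: does any natural class $\mathcal C$ satisfy $\mathcal C\mathsf{/qpoly}=\mathsf{ALL}\neq\mathcal C\mathsf{/rpoly}$?\bigskip

We answer all of these questions. Our main result is that $\mathsf{SZK/rpoly}=\mathsf{ALL}$, even when zero knowledge is required against cheating verifiers. This answers (ii), and hence (i) with the usual honest-verifier definition. We also show that a single non-collapsing measurement suffices. The answer to (iii) is no, for a simple reason. The quantum non-interactive class $\mathsf{NIQSZK}$ of Kobayashi \cite{kobayashi} is different: it reaches $\mathsf{ALL}$ with quantum advice, and fails to do so with randomized advice.

The closest earlier results come from cryptography. A protocol for \emph{conditional disclosure of secrets} (CDS) is a communication analogue of a zero-knowledge proof \cite{av}. If one party holds $f$ and the other holds $x$, then the first party's message, together with the shared randomness, can play the role of advice. Ball, Podolskii and Prior \cite{bpp} recently constructed classical CDS protocols, and two-server private information retrieval for $2^n$-bit databases, at cost $n^{O(\log n)}$. They also obtained three-query codes whose addresses have $n^{O(\log n)}$ bits. The advice that these constructions supply is therefore quasipolynomial. May \cite{may} gives an exposition of a CDS protocol of polynomial cost, but its messages are quantum. We obtain polynomial size with no quantum resources. For \emph{witnesses} in place of advice, non-collapsing measurements are known to yield $\mathsf{NEXP}$ \cite{agimr,bm}.

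Our proof uses the degree reduction of \cite{bpp}, which in turn adapts a construction of Sherstov \cite{sherstov}. We stop short of a constant number of queries, which is where \cite{bpp} pays the quasipolynomial cost, and settle for $O(\log n)$. We then show that the parity of $O(\log n)$ answers affects the entropy of a \emph{single} sample by an inverse-polynomial amount. A related effect, that combinations of entropies can capture polynomials of logarithmic degree, was used by Hu and Liu \cite{hl} to polarize statistical distance.\bigskip

Definitions of $\mathsf{SZK}$ that agree without advice can differ in its presence, so we state ours in full.

\begin{definition}\label{def}
A \emph{proof system with randomized advice} for $L$ consists of distributions $\mathcal D_n$ on strings of length $n^{O(1)}$, a probabilistic polynomial-time verifier $\V$, and an unbounded prover. On input $x\in\bits^n$, the verifier receives one sample from $\mathcal D_n$. The prover knows $\mathcal D_n$ but doesn't see the sample. If $x\in L$, then the prover makes $\V$ accept with probability at least $2/3$. If $x\notin L$, then no prover makes $\V$ accept with probability more than $1/3$.

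Cheating verifiers and simulators may draw as many independent samples from $\mathcal D_n$ as their running time allows. A verifier's \emph{view} consists of its samples, its coins and the messages. The system is \emph{statistical zero-knowledge} if, for every probabilistic polynomial-time verifier $\V^*$, some probabilistic polynomial-time simulator reproduces the view of $\V^*$ on all $x\in L$, up to negligible variation distance. We also require that every polynomial-size circuit family $\V^*$ have such a simulator of polynomial size. $\mathsf{SZK/rpoly}$ is the class of languages that have such a system.
\end{definition}

Requiring a simulator only for $\V^*=\V$ could only enlarge the class. The definition doesn't ask for one simulator that handles all auxiliary inputs. Proposition \ref{aux} shows that our theorem would be false if it did.

\begin{theorem}\label{main}
$\mathsf{SZK/rpoly}=\mathsf{ALL}$. The protocol has two messages, perfect completeness and soundness error at most $2^{-n}$. The simulation is perfect for the honest verifier, and has error at most $2^{-n}$ for each cheating verifier and all large $n$.
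\end{theorem}

All of our positive results come from the following statement, which provides an information-theoretic relative of lossy functions \cite{pw}. The maps in it are fixed once and for all. Only their domain depends on $f$.

\begin{theorem}\label{lossy}
There are a polynomial $m=m(n)$ and maps $F_x:\bits^m\to\bits^m$ for $x\in\bits^n$, with $F_x(a)$ computable from $(x,a)$ in polynomial time, such that the following holds. For every $n\ge2$ and every $f:\bits^n\to\bits$, there is a nonempty set $S\subseteq\bits^m$ such that:
\begin{enumerate}
\item[(a)] if $f(x)=1$, then $F_x$ is injective on $S$;
\item[(b)] if $f(x)=0$, then every element of $F_x(S)$ has at least $2^{8n}$ preimages in $S$.
\end{enumerate}
\end{theorem}

As a warmup, suppose that $f(x)$ were determined by the product of two signs, read from two tables at addresses computed from $x$ and a random seed. Let $S$ consist of all triples (table, address, sign). Let $F_x$ convert the address back to the seed, keep the sign, and forget which table it came from. Then $F_x$ is two-to-one if the two signs agree, and one-to-one if they differ. With $k$ tables, the same map has fibers of many different sizes. We'll see, though, that the average logarithm of the fiber size still depends on $f(x)$, by at least $2^{-O(k)}$. Such a gap can be amplified when $k=O(\log n)$.

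We now give the proofs. Logarithms are base $2$. Fix $n\geq2$, and put
\[
\ell:=\lceil\log n\rceil,\qquad t:=65\ell,\qquad k:=2t.
\]
The \emph{degree} of a function on a Boolean cube is the degree of its multilinear polynomial. We write $u_T:=\prod_{i\in T}u_i$, and $|u|$ for Hamming weight.\bigskip

\textbf{Logarithmically Many Tables.} The next two lemmas are versions of the correlation lemma and the reduction stage of Ball, Podolskii and Prior \cite{bpp}. The ideas are theirs and Sherstov's \cite{sherstov}. We include proofs because we need the statements in a slightly different form.

\begin{lemma}\label{corr}
There is a prime $p$, with $t<p\le2^{O(n)}$, with the following property. Let $d$ be an integer with $\ell\le d\le n/64$, and let $D:=n+2d$. Then there are a linear form $z$ in $64d$ variables over $\F_p$ and a function $g:\bits^{64d}\to\F_p$ such that the coefficient of $u_1\cdots u_{64d}$ in $gz^D$ is $1$, while
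\[
\deg(gz^e)<63d\qquad\text{for all }0\le e<D-d.
\]
\end{lemma}

\begin{proof}
We work over the reals first. Put $b:=32d$ and $M:=2n$, so that $D<M$. For $T\subseteq[b]$ let $\chi_T(X):=(-1)^{\sum_{i\in T}X_i}$. Choose $\omega\in\{0,\ldots,M-1\}^b$ uniformly, and for $0<j<M$ let
\[
A(j,T):=\E_{X\in\bits^b}\left[\chi_T(X)\,\ee^{2\pi\ii j(\omega\cdot X)/M}\right]=\prod_{i=1}^b\frac{1\pm\ee^{2\pi\ii j\omega_i/M}}{2},
\]
where the sign is minus exactly when $i\in T$. The factors are independent, and each has mean squared modulus $1/2$. Hence $\E_\omega|A(j,T)|\le2^{-16d}$. At most $(16\ee)^{2d}<2^{11d}$ sets have $|T|\le2d$, and $M2^{-5d}<1$. So we can fix $\omega$ with
\begin{equation}\label{small}
\sum_{0<j<M}\ \sum_{|T|\le2d}|A(j,T)|<1.
\end{equation}

For $0\le r<M$, let $\Omega_r:=\{X:\omega\cdot X\equiv r\pmod M\}$. Consider the matrix, indexed by sets $T,T'$ of size at most $d$, with entries
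\[
\frac{M}{2^b}\sum_{X\in\Omega_r}\chi_T(X)\chi_{T'}(X)=\delta_{T,T'}+\sum_{0<j<M}\ee^{-2\pi\ii jr/M}A(j,T\triangle T').
\]
By (\ref{small}) it is strictly diagonally dominant, hence nonsingular. So the characters of degree at most $d$ are linearly independent on $\Omega_r$. It follows that there are real weights $\nu_r(X)$ such that
\begin{equation}\label{match}
\sum_{X\in\Omega_r}\nu_r(X)Q(X)=\E_{X\in\bits^b}\,Q(X)\qquad\text{whenever }\deg Q\le d.
\end{equation}

Write $u=(X,Y)\in\bits^b\times\bits^b$ and set $z(u):=\omega\cdot X-M|Y|$. For $X\in\Omega_r$, the number $(\omega\cdot X-r)/M$ is an integer between $0$ and $b$. So we can define a linear functional
\[
\Lambda_r(Q):=\sum_{X\in\Omega_r}\nu_r(X)\ \E_{Y:\,|Y|=(\omega\cdot X-r)/M}\ Q(X,Y).
\]
It involves only points where $z=r$, and $\Lambda_r(1)=1$. The average of $Y_{T'}$ over strings of weight $w$ is $\binom{w}{|T'|}/\binom{b}{|T'|}$, a polynomial of degree $|T'|$ in $w$. So when $\deg Q\le d$, the inner average is a polynomial of total degree at most $d$ in $(X,r)$. By (\ref{match}), $\Lambda_r(Q)$ is then a polynomial of degree at most $d$ in $r$. Consequently $\Lambda_r(Qz^e)=r^e\Lambda_r(Q)$ has degree less than $D$ in $r$ for $e<D-d$, while $\Lambda_r(z^D)=r^D$. The finite difference $\frac1{D!}\sum_{r=0}^D(-1)^{D-r}\binom Dr\Lambda_r$ therefore supplies a real solution $\mu$ of
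\begin{equation}\label{system}
\sum_u\mu(u)z(u)^D=1,\qquad\sum_u\mu(u)\,u_T\,z(u)^e=0\quad(|T|\le d,\ 0\le e<D-d).
\end{equation}

This system has at most $2^n$ unknowns. Since $|z|\le n^2$, its coefficients are integers of absolute value at most $n^{4n}$. By Cramer's rule it has a rational solution with a common denominator $\Delta_d\le(2^nn^{4n})^{2^n}$. The integer $t!\prod_d\Delta_d$ has at most $2^{O(n)}$ prime factors, so some prime $p\le2^{O(n)}$ doesn't divide it. Then $p>t$, and (\ref{system}) is solvable over $\F_p$ for every $d$.

Finally, take $g(u):=(-1)^{|u|}\mu(u)$. By M\"obius inversion, the coefficient of $u_T$ in $gz^e$ is
\[
(-1)^{|T|}\sum_u\mu(u)z(u)^e\prod_{i\notin T}(1-u_i).
\]
For $|T|\ge63d$ the product has degree at most $d$. Both claims now follow from (\ref{system}).
\end{proof}

Fix this prime $p$, which depends only on $n$.

\begin{lemma}\label{stage}
Let $t\le s\le n$, and let $\Phi:\bits^n\times\bits^n\to\F_p$ be such that $\Phi(u,\alpha)$ has degree at most $s$ in $u$ for every $\alpha$. Then there is a function $C:\bits^n\times\F_p^{n\times n}\to\F_p$ such that, for every $\alpha\in\bits^n$ and $B\in\F_p^{n\times n}$, the function
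\[
u\mapsto\Phi(u,\alpha)-C(u,B+\alpha u^{\mathsf T})
\]
has degree less than $\frac{64}{65}s$.
\end{lemma}

\begin{proof}
Let $d:=\lfloor s/65\rfloor$, and take $D,z,g$ from Lemma \ref{corr}. For each $T\subseteq[n]$ with $s-d\le|T|\le s$, choose $64d$ of the variables in $T$. Let $z_T(u)=\theta_T\cdot u$ be $z$ applied to those variables. Let $g_T(u)$ be $g$ applied to them, times the product of the other variables in $T$. Then $g_Tz_T^D$ equals $u_T$ plus terms of lower degree, and $\deg(g_Tz_T^e)<s-d$ for $e<D-d$. Eliminating monomials in decreasing order of degree, we can write
\begin{equation}\label{expand}
\Phi(u,\alpha)=\sum_Tc_T(\alpha)\,g_T(u)z_T(u)^D+(\text{terms of degree less than $s-d$ in $u$}).
\end{equation}

Let $I_\alpha\subset\F_p[y_1,\ldots,y_n]$ be the ideal of polynomials vanishing at $\alpha$. By the Chinese Remainder Theorem, there is a polynomial $P_T$ with $P_T\equiv c_T(\alpha)\pmod{I_\alpha^{d+1}}$ for all $\alpha\in\bits^n$. Expand it in the basis $\prod_iy_i^{a_i}(y_i^2-y_i)^{e_i}$, where $a_i\in\bits$ and $e_i\ge0$. The terms with $\sum_ie_i>d$ lie in every $I_\alpha^{d+1}$, so we can drop them. This leaves $\deg P_T\le n+2d=D$.

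Let $\widetilde P_T(y_0,y):=y_0^DP_T(y/y_0)$, which is a polynomial. Expanding $P_T$ around $\alpha$ gives the polynomial identity
\[
\widetilde P_T(y_0,\,y_0\alpha+y)=c_T(\alpha)y_0^D+\sum_{i=d+1}^Dy_0^{D-i}H_{T,\alpha,i}(y),
\]
where $H_{T,\alpha,i}$ is the homogeneous part of degree $i$ of $P_T(\alpha+y)$. Define
\[
C(u,W):=\sum_Tg_T(u)\,\widetilde P_T\big(z_T(u),W\theta_T\big).
\]
If $W=B+\alpha u^{\mathsf T}$, then $W\theta_T=z_T(u)\alpha+B\theta_T$, so
\[
C(u,W)=\sum_Tc_T(\alpha)\,g_T(u)z_T(u)^D+\sum_T\sum_{i=d+1}^DH_{T,\alpha,i}(B\theta_T)\,g_T(u)z_T(u)^{D-i}.
\]
The numbers $H_{T,\alpha,i}(B\theta_T)$ don't depend on $u$. So subtracting this from (\ref{expand}) leaves degree at most $s-d-1<\frac{64}{65}s$.
\end{proof}

In \cite{bpp}, one party carries out all the stages. The pads $B$ of each stage must then stay hidden during later stages, and the number of hidden bits grows to $n^{O(\log n)}$. We can afford a separate table for each stage, whose address contains the earlier pads in the clear.

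\begin{lemma}\label{code}
Let $Z_0:=\bits^n\times(\F_p^{n\times n})^t\times\F_p^n$. There are permutations $\pi_{x,1},\ldots,\pi_{x,k}$ of $Z_0$, invertible in polynomial time given $x$ and $p$, with the following property. For every $\varphi:\bits^n\to\F_p$ there are tables $C_1,\ldots,C_k:Z_0\to\F_p$ such that
\[
\sum_{j=1}^kC_j(\pi_{x,j}(\rho))=\varphi(x)\qquad\text{for all }x\in\bits^n\text{ and }\rho\in Z_0.
\]
\end{lemma}

\begin{proof}
Write $\rho=(\alpha,B_1,\ldots,B_t,w)$ and $u:=x\oplus\alpha$. For $1\le j\le t$, set
\begin{align*}
\pi_{x,j}(\rho)&:=(u,\ B_1,\ldots,B_{j-1},\ B_j+\alpha u^{\mathsf T},\ B_{j+1},\ldots,B_t,\ w),\\
\pi_{x,t+j}(\rho)&:=(\alpha,\ B_1,\ldots,B_t,\ u+jw).
\end{align*}
Given $x$, each of $u$ and $\alpha$ determines the other. Also $j$ is invertible modulo $p$. So these maps are efficiently invertible permutations.

Now regard $u$ as a free variable, and start from $\Phi_0(u,\alpha):=\varphi(u\oplus\alpha)$, which has degree at most $n$ in $u$. At step $j\le t$, apply Lemma \ref{stage} to $\Phi_{j-1}$ separately for each value of $B_{<j}=(B_1,\ldots,B_{j-1})$. This gives a function $C_j(u,W;B_{<j})$. If the degree in $u$ is already less than $t$, take $C_j:=0$ instead. Put
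\[
\Phi_j(u,\alpha;B_{\le j}):=\Phi_{j-1}(u,\alpha;B_{<j})-C_j(u,B_j+\alpha u^{\mathsf T};B_{<j}).
\]
All the arguments of $C_j$ appear in the address $\pi_{x,j}(\rho)$, so $C_j$ defines a table on $Z_0$ that doesn't depend on $x$.

Since $(64/65)^tn<1$, the remainder $\Phi_t$ has degree less than $t$ in $u$. Extend it multilinearly to $u\in\F_p^n$. Lagrange interpolation gives constants $\lambda_1,\ldots,\lambda_t\in\F_p$ with
\[
\Phi_t(u,\alpha;B_{\le t})=\sum_{j=1}^t\lambda_j\Phi_t(u+jw,\alpha;B_{\le t}).
\]
Take $C_{t+j}(\alpha,B_1,\ldots,B_t,v):=\lambda_j\Phi_t(v,\alpha;B_{\le t})$. At $u=x\oplus\alpha$, the sum of all $k$ entries telescopes to $\Phi_0(u,\alpha)=\varphi(x)$.
\end{proof}

Next we round the entries to signs. Let $Z:=Z_0\times\{\sigma\in\Z_{2p}^k:\sum_j\sigma_j=0\}$, and extend each $\pi_{x,j}$ to $Z$ by leaving $\sigma$ unchanged.

\begin{lemma}\label{signs}
There are reals $\eta_0,\eta_1$, with $\eta_0-\eta_1\ge2^{-k}$, with the following property. For every $f:\bits^n\to\bits$ there are tables $E_1,\ldots,E_k:Z\to\{\pm1\}$ such that, for all $x$ and all $\varepsilon\in\{\pm1\}^k$,
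\begin{equation}\label{law}
\Pr_{\rho\in Z}\big[E_j(\pi_{x,j}(\rho))=\varepsilon_j\text{ for all }j\big]=2^{-k}\big(1+\eta_{f(x)}\,\varepsilon_1\cdots\varepsilon_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:\Z_{2p}\to\{\pm1\}$ be $+1$ on $\{0,\ldots,p-1\}$ and $-1$ elsewhere. Choose $v_1,\ldots,v_k\in\Z_{2p}$ uniformly subject to $\sum_jv_j=w$, and let $\eta(w):=\E\prod_j\psi(v_j)$. Any $k-1$ of the signs $\psi(v_j)$ are independent and unbiased. So their joint distribution is $2^{-k}(1+\eta(w)\varepsilon_1\cdots\varepsilon_k)$.

Let $\zeta:=\ee^{\pi\ii/p}$. Both $\eta(w)$ and $\zeta^w$ change sign when $p$ is added to $w$, and $p$ is odd. Hence
\[
\frac1p\sum_{c\in\F_p}\eta(2c)\zeta^{2c}=\frac1{2p}\sum_{w\in\Z_{2p}}\eta(w)\zeta^w=\Big(\E_{v\in\Z_{2p}}\,\psi(v)\zeta^v\Big)^k=\left(\frac2{p(1-\zeta)}\right)^k.
\]
Since $|1-\zeta|\le\pi/p$, this has modulus at least $2^{-k}$. Since $\sum_c\zeta^{2c}=0$, the leftmost expression is unchanged if we subtract $\min_c\eta(2c)$ from every $\eta(2c)$. So there are $c_0,c_1\in\F_p$ such that $\eta_0:=\eta(2c_0)$ and $\eta_1:=\eta(2c_1)$ satisfy $\eta_0-\eta_1\ge2^{-k}$.

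Apply Lemma \ref{code} to $\varphi(x):=c_{f(x)}$, and set $E_j(\xi,\sigma):=\psi(2C_j(\xi)+\sigma_j)$. At the addresses $\pi_{x,j}(\rho)$ for a uniform $\rho\in Z$, the $k$ arguments of $\psi$ are uniform subject to having sum $2c_{f(x)}$. This gives (\ref{law}).
\end{proof}

\bigskip\textbf{From Parity to Collisions.} We can now carry out the plan from the warmup.\medskip

\begin{proof}[Proof of Theorem \ref{lossy}]
Given $f$, take the tables of Lemma \ref{signs} and define
\[
\Gamma:=\{(j,\xi,E_j(\xi)):j\in[k],\ \xi\in Z\},\qquad G_x(j,\xi,\varepsilon):=\big(\pi_{x,j}^{-1}(\xi),\,\varepsilon\big).
\]
The formula for $G_x$ doesn't involve $f$.

\emph{The gap.} Choose an element of $\Gamma$ uniformly, and let $N$ be the size of its fiber under $G_x|_\Gamma$. This amounts to choosing $j\in[k]$ and $\rho\in Z$ uniformly and independently. Writing $\varepsilon_i:=E_i(\pi_{x,i}(\rho))$, we have $N=|\{i:\varepsilon_i=\varepsilon_j\}|$. Since $k$ is even, $\varepsilon_1\cdots\varepsilon_k=(-1)^N$. So (\ref{law}) gives
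\[
\Pr[N=i+1]=2^{1-k}\binom{k-1}i\Big(1+(-1)^{i+1}\eta_{f(x)}\Big)\qquad(0\le i\le k-1).
\]
In particular, $\E\log N$ depends only on $f(x)$. Call it $h_{f(x)}$. Using the standard integral $\ln(i+1)=\int_0^1\frac{1-y^i}{\ln(1/y)}\,dy$, and then $\ln(1/y)\le(1-y)/y$, we get
\[
\sum_{i=0}^{k-1}(-1)^{i+1}\binom{k-1}i\ln(i+1)=\int_0^1\frac{(1-y)^{k-1}}{\ln(1/y)}\,dy\ge\int_0^1y(1-y)^{k-2}\,dy=\frac1{k(k-1)}.
\]
Therefore
\[
h_0-h_1\ge\frac{(\eta_0-\eta_1)2^{1-k}}{k(k-1)}\ge2\delta,\qquad\text{where }\delta:=\frac1{k^24^k}=n^{-O(1)}.
\]

\emph{Repetition.} We flatten the fibers by taking a direct power, as in \cite{gv}. Let $h:=(h_0+h_1)/2$ and $R:=100nk^2/\delta^2$. Let $F_x$ apply $G_x$ to each coordinate of an $R$-tuple. For a uniform $a\in\Gamma^R$, the logarithm of the size of its fiber in $\Gamma^R$ is a sum of $R$ independent variables in $[0,k]$, each with mean $h_{f(x)}$. Call $a$ \emph{typical} if, for every $x$, that fiber has size
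\[
\text{at most }2^{Rh-50n}\text{ when }f(x)=1,\qquad\text{at least }2^{Rh+50n}\text{ when }f(x)=0.
\]
Since $R\delta/2\ge50n$, failure for a given $x$ requires the sum to deviate from its mean by at least $R\delta/2$, in a fixed direction. By Hoeffding's inequality this has probability at most $\exp(-R\delta^2/2k^2)=\ee^{-50n}$. So at least $3/4$ of the tuples are typical.

\emph{Thinning.} Select each typical tuple independently with probability $2^{-Rh}$. Then discard every selected tuple that collides with another selected tuple under some $F_x$ with $f(x)=1$. Given that a tuple is selected, it is discarded with probability at most $2^n2^{-50n}\le1/3$. Hence for some outcome the set $S_0$ of survivors satisfies
\[
|S_0|\ge\tfrac12\,2^{-Rh}|\Gamma|^R>0.
\]
Every subset of $S_0$ satisfies (a).

\emph{Pruning.} If $f(x)=0$, then every fiber that meets $S_0$ has at least $2^{Rh+50n}$ elements in $\Gamma^R$. So
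\[
|F_x(S_0)|\le2^{-Rh-50n}|\Gamma|^R\le2^{1-50n}|S_0|.
\]
Starting from $S_0$, repeat the following for as long as possible: find an $x$ with $f(x)=0$ and a fiber of $F_x$ that contains at least one but fewer than $2^{8n}$ remaining tuples, and delete those tuples. Each pair consisting of an $x$ and a fiber is used at most once. So we delete at most $2^n\cdot2^{1-50n}|S_0|\cdot2^{8n}<|S_0|$ tuples. The remaining set $S$ is nonempty, and satisfies (a) and (b).

Finally, encode tuples as strings of a fixed length $m=n^{O(1)}$, with $p$ written at the front, and let $F_x$ output $0^m$ on strings it can't process. Then $F_x(a)$ is computable from $(x,a)$ in polynomial time.
\end{proof}

\bigskip\textbf{The Protocol.} For an honest verifier we could now imitate the protocol for graph non-isomorphism \cite{gmw}: the advice is a random $a\in S$, the verifier sends $F_x(a)$, and the prover must return $a$. A cheating verifier, however, might use the prover to discover other elements of $S$. We prevent this with random tags. The analysis for circuits is in the spirit of presampling \cite{unruh} and of multi-instance arguments against advice \cite{cglq}.\medskip

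\begin{proof}[Proof of Theorem \ref{main}]
Fix $L$ and $n\ge2$; shorter inputs can be hardwired. Let $S$ be given by Theorem \ref{lossy} for the characteristic function of $L\cap\bits^n$. Put $\kappa:=3n+3$, and let $\tau:S\to\bits^\kappa$ be a function chosen below. The advice is $(a,\tau(a))$ for a uniform $a\in S$.
\begin{enumerate}
\item The verifier sends $(F_x(a),\tau(a))$.
\item On receiving $(y,v)$, the prover returns an $a'\in S$ with $F_x(a')=y$ and $\tau(a')=v$. If there is none, it returns $\bot$.
\item The verifier accepts if and only if it gets back $a$.
\end{enumerate}

If $x\in L$, then the prover always returns $a$. This gives perfect completeness, and a perfect simulation of the honest verifier. If $x\notin L$, then the verifier has at most $2^{\kappa-8n}|S|$ possible messages. An optimal prover may be taken deterministic, and is then right for at most one $a$ per message. So it succeeds with probability at most $2^{\kappa-8n}\le2^{-n}$.

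Now let $x\in L$, let $\V^*$ be a cheating verifier, and let $T\subseteq S$. Say that $\V^*$ \emph{forges outside $T$} if it sends $(F_x(a'),\tau(a'))$ for some $a'\in S$ that is neither in $T$ nor among the samples it has drawn. Consider the simulator that has $T$ and its tags built in. It runs $\V^*$ and compares the message with the samples and with the elements of $T$. It answers with the match if there is one, and with $\bot$ otherwise. Since $F_x$ is injective on $S$, this is the prover's answer unless $\V^*$ forges outside $T$. So it suffices to choose $\tau$ such that:
\begin{enumerate}
\item[(A)] each of the first $n$ machines, in a fixed enumeration of the probabilistic polynomial-time verifiers, forges outside $\varnothing$ with probability at most $2^{-n}$ on every $x\in L\cap\bits^n$;
\item[(B)] for each $s\ge1$ and each circuit $\V^*$ with an $s$-bit description (and so at most $s$ samples), there is a set $T$ with $|T|\le s(s+1)$ outside which $\V^*$ forges with probability at most $2^{-n}$ on every $x\in L\cap\bits^n$.
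\end{enumerate}

Choose $\tau$ uniformly at random. A message determines at most one candidate $a'$. So even conditioned on the values of $\tau$ on $T$, a verifier forges outside $T$ with probability at most $2^{-\kappa}$. By Markov's inequality and a union bound, (A) fails with probability at most $n\cdot2^n\cdot2^{n-\kappa}\le1/16$.

For (B), fix a circuit with an $s$-bit description, and call $\tau$ \emph{bad} if no suitable $T$ exists for it. Consider the following experiment, which starts with $T=\varnothing$ and lasts $s$ rounds. In each round, choose $x\in\bits^n$ uniformly, and run the circuit with fresh samples and coins until it sends its message. If $x\in L$ and the circuit forges outside $T$, add its samples and the forged element to $T$. Otherwise abort.

A history of successful rounds depends on $\tau$ only through its values on the current $T$. So, over random $\tau$, all $s$ rounds succeed with probability at most $2^{-\kappa s}$. On the other hand, $|T|\le s(s+1)$ throughout. So for any fixed bad $\tau$, each round succeeds with conditional probability at least $2^{-n}\cdot2^{-n}$. Hence
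\[
\Pr[\tau\text{ is bad}]\le2^{(2n-\kappa)s}\le8^{-s}.
\]
Summing over descriptions, (B) fails with probability at most $\sum_{s\ge1}2^s8^{-s}=1/3$. So some $\tau$ satisfies both (A) and (B).
\end{proof}

\bigskip\textbf{One Non-Collapsing Measurement.} Theorem \ref{lossy} also strengthens the theorem of \cite{aar:pdqp} directly. It applies as well to the classical analogue $\mathsf{PDPP/rpoly}$ defined there.

\begin{corollary}\label{one}
Every language has a $\mathsf{PDQP/qpoly}$ algorithm, and also a $\mathsf{PDPP/rpoly}$ algorithm, that makes a single non-collapsing measurement and has one-sided error at most $2^{-8n}$.\footnote{We assume that the gate set implements reversible classical gates exactly. Otherwise there is an additional, exponentially small, two-sided error.}
\end{corollary}

\begin{proof}
The advice is $\ket S:=|S|^{-1/2}\sum_{a\in S}\ket a$. Compute $F_x(a)$ into a second register, and measure that register in the ordinary way. The first register collapses to the uniform superposition over one fiber. Measure it once without collapse and once in the ordinary way, and accept if the outcomes agree. The outcomes are independent uniform elements of the fiber. So they always agree if $x\in L$, and they agree with probability at most $2^{-8n}$ otherwise. The classical algorithm is the same, with the uniform distribution on $S$ as advice.
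\end{proof}

One measurement is optimal, since $\mathsf{BQP/qpoly}\ne\mathsf{ALL}$. There is no conflict with the lower bound for two-query codes \cite{kw}. Here $f(x)$ is recovered from whether a collision exists in a sparse set that depends on $f$, and not from two short symbols at addresses chosen independently of $f$.\bigskip

\textbf{Quantum Versus Randomized Advice.} In $\mathsf{NISZK}$ \cite{gsv}, the parties share a uniformly random string and the prover sends one message. In Kobayashi's quantum analogue $\mathsf{NIQSZK}$ \cite{kobayashi}, they share polynomially many EPR pairs and the message is quantum. For $x\in L$, a polynomial-time simulator must approximate the joint state of the message and the verifier's halves of the pairs. We add advice as before: the verifier holds it privately, and the simulator may use copies of it.

\begin{theorem}\label{ni}
$\mathsf{NIQSZK/qpoly}=\mathsf{ALL}$. By contrast, $\mathsf{NIQSZK/rpoly}\subseteq\mathsf{PSPACE/poly}$ and $\mathsf{NISZK/rpoly}\subseteq\mathsf{NP/poly}$, so neither of these equals $\mathsf{ALL}$.
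\end{theorem}

\begin{proof}
For the first claim we follow Kobayashi's protocol for testing closeness to the maximally mixed state. Our verifier can't undo the preparation of its advice, so it uses a swap test instead.

Take $S$ from Theorem \ref{lossy}, and let $c:=\max\{0,\lfloor\log|S|\rfloor-2n\}\le m$. The advice consists of $c$ and $n$ copies of $\ket S$. From one copy, the verifier can prepare
\[
\ket{\Psi_x}:=\frac1{\sqrt{2^{cm}|S|}}\sum_{H\in\F_2^{c\times m}}\ \sum_{a\in S}\ket{H,HF_x(a)}_{\mathsf A}\ket{H,a}_{\mathsf B}.
\]
Its reduced state on $\mathsf A$ is diagonal, and equals the distribution of $(H,HF_x(a))$. The parties share $nm(m+1)$ EPR pairs. The verifier forms $n$ registers of type $\mathsf A$ from its halves, and ignores any left over. The prover sends $n$ registers of type $\mathsf B$. The verifier swap-tests each of the $n$ pairs $\mathsf{AB}$ against its own copy of $\ket{\Psi_x}$, and accepts if all the tests pass.

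Suppose $x\in L$. Then $F_x(a)$ is uniform on $|S|$ strings. By the Leftover Hash Lemma \cite{hill}, $(H,HF_x(a))$ is within variation distance $\frac12\sqrt{2^c/|S|}\le2^{-n-1}$ of uniform when $c>0$. When $c=0$ it is exactly uniform. By Uhlmann's theorem, the maximally mixed state on $\mathsf A$ therefore has a purification in $\mathsf{AB}$ whose squared overlap with $\ket{\Psi_x}$ is at least $1-2^{-n}$. The prover creates $n$ copies of this purification by acting on its own halves. The verifier then accepts with probability at least $1-n2^{-n-1}$. The simulator outputs $\ket{\Psi_x}^{\otimes n}$, with the leftover qubits maximally mixed. Its error in trace distance is at most $\sqrt{n2^{-n}}$.

Suppose $x\notin L$. Let $\Pi$ project onto the support of the reduced state of $\ket{\Psi_x}$ on $\mathsf A$. Its rank is at most a fraction $2^{-8n}|S|/2^c\le2^{1-6n}$ of the dimension of $\mathsf A$. The verifier's acceptance operator is
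\[
\left(\frac{I+|\Psi_x\rangle\langle\Psi_x|}2\right)^{\otimes n}\preceq\left(\frac{I+\Pi\otimes I_{\mathsf B}}2\right)^{\otimes n}.
\]
The right side acts only on the $\mathsf A$ registers, which are jointly maximally mixed whatever the prover does. So the verifier accepts with probability at most $(\frac12+2^{-6n})^n\le1/3$.

The upper bounds use only completeness and soundness, and follow the sampling argument used for $\mathsf{MA/rpoly}$ in \cite{aar:qma}. Let $0\preceq O_{x,a}\preceq I$ be the acceptance operator of an $\mathsf{NIQSZK}$ verifier with classical advice $a$. It acts on the message and the verifier's halves of the pairs, a space of dimension $K=2^{n^{O(1)}}$. For independent $a_1,\ldots,a_q\sim\mathcal D_n$, the matrix Chernoff bound \cite{aw} says that
\[
\Pr\left[\Big\|\frac1q\sum_{i=1}^qO_{x,a_i}-\E_{a\sim\mathcal D_n}O_{x,a}\Big\|>\frac1{20}\right]\le2K\ee^{-\Omega(q)}.
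\]
So for some $q=n^{O(1)}$, a single list $a_1,\ldots,a_q$ achieves error at most $1/20$ for all $x$. Give the verifier this list as deterministic advice, and have it use a random entry. Every prover's success probability changes by at most $1/20$. Since $\mathsf{QIP}=\mathsf{PSPACE}$ for promise problems \cite{jjuw}, the language is in $\mathsf{PSPACE/poly}$.

For $\mathsf{NISZK/rpoly}$, use Hoeffding's inequality, with a union bound over inputs, shared strings and messages. The result is a constant-round public-coin protocol with deterministic advice, so the language is in $\mathsf{NP/poly}$. By counting, neither upper bound contains all languages.
\end{proof}

\bigskip We end with some remarks on the definitions, and with what remains open.

One could also add advice to a zero-knowledge class through its complete problem, by letting the sampling circuits read the advice. This too gives $\mathsf{ALL}$. For uniform $a\in S$ and $v\in\F_2^m$, consider the distributions of
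\[
(F_x(a),\,v,\,v\cdot a)\qquad\text{and}\qquad(F_x(a),\,v,\,1\oplus v\cdot a).
\]
They have disjoint supports if $x\in L$. Otherwise their distance is at most $2^{-4n}$, by Cauchy--Schwarz and Parseval on each fiber. So they form an instance of the $\mathsf{SZK}$-complete problem Statistical Difference \cite{sv}. Likewise, $(H,HF_x(a))$ from Theorem \ref{ni} is an instance of the $\mathsf{NISZK}$-complete problem Statistical Difference from Uniform \cite{gsv}. With advice, then, that problem captures every language even though $\mathsf{NISZK}$ protocols do not.\bigskip

In the other direction, call a proof system with randomized advice \emph{auxiliary-input} zero-knowledge if, for each polynomial-time $\V^*$, one polynomial-time simulator works for every polynomial-length string handed to both of them. Without advice, this requirement doesn't change $\mathsf{SZK}$ \cite{gsv98}. With advice it does.

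\begin{proposition}\label{aux}
Some language has no auxiliary-input statistical zero-knowledge proof system with randomized advice, with any number of rounds.
\end{proposition}

\begin{proof}
Suppose $L$ has one. Let $\V^*$ run $\V$, using its auxiliary input $a$ in place of the advice sample. For every $x$ and $a$, let $A(x,a)$ be the probability that the simulator for $\V^*$ outputs an accepting view. By Hoeffding's inequality and a union bound, we can fix polynomially many settings of the simulator's samples and coins such that the empirical frequency $\widehat A(x,a)$ is within $1/100$ of $A(x,a)$ for all $(x,a)$. In the same way, fix polynomially many strings $a_i$ such that, for all $x$, the average of the $\widehat A(x,a_i)$ is within $1/100$ of $\E_{a\sim\mathcal D_n}\widehat A(x,a)$.

For large $n$, we claim that $x\in L$ if and only if both of the following hold: the average of the $\widehat A(x,a_i)$ is at least $1/2$; and some single prover, for every string $a$, makes $\V$ with advice $a$ accept with probability at least $\widehat A(x,a)-1/50$. If $x\in L$, then completeness and zero knowledge give both conditions, with the honest prover. Conversely, the two conditions yield a prover who succeeds with probability at least $1/2-3/100>1/3$ when $a\sim\mathcal D_n$. So $x\in L$ by soundness.

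Thus, for all large $n$, the set $L\cap\bits^n$ is determined by two fixed machines and $n^{O(1)}$ bits. By counting, this fails for some $L$.
\end{proof}

Our advice is polynomial, but the polynomial is enormous. We made no attempt to optimize it, and its degree is above $500$, whereas the algorithm of \cite{aar:pdqp} uses only $O(n\log n)$ qubits. What is the least $m$ for which Theorem \ref{lossy} holds? Could it be $n^{1+o(1)}$? Also, we obtained Corollary \ref{one} by avoiding constant-query locally decodable codes of quasipolynomial length. Our argument doesn't settle whether those codes exist.

\begin{thebibliography}{99}

\bibitem{aar:adv}
S.~Aaronson.
\newblock Limitations of quantum advice and one-way communication.
\newblock {\em Theory of Computing}, 1:1--28, 2005.

\bibitem{aar:qma}
S.~Aaronson.
\newblock QMA/qpoly is contained in PSPACE/poly: de-Merlinizing quantum protocols.
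\newblock In {\em Proc. Conference on Computational Complexity}, pages 261--273, 2006.

\bibitem{aar:pdqp}
S.~Aaronson.
\newblock PDQP/qpoly = ALL.
\newblock arXiv:1805.08577, 2018.

\bibitem{abfl}
S.~Aaronson, A.~Bouland, J.~Fitzsimons, and M.~Lee.
\newblock The space ``just above'' BQP.
\newblock In {\em Proc. ITCS}, pages 271--280, 2016.

\bibitem{agimr}
S.~Aaronson, S.~Grewal, V.~Iyer, S.~C. Marshall, and R.~Ramachandran.
\newblock PDQMA = DQMA = NEXP: QMA with hidden variables and non-collapsing measurements.
\newblock arXiv:2403.02543, 2024.

\bibitem{aw}
R.~Ahlswede and A.~Winter.
\newblock Strong converse for identification via quantum channels.
\newblock {\em IEEE Trans. Inform. Theory}, 48(3):569--579, 2002.

\bibitem{av}
B.~Applebaum and P.~N. Vasudevan.
\newblock Placing conditional disclosure of secrets in the communication complexity universe.
\newblock In {\em Proc. ITCS}, 2019.

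\bibitem{bpp}
M.~Ball, V.~Podolskii, and M.~Prior.
\newblock Quasipolynomial-size private simultaneous messages, improved PIR and LDC.
\newblock arXiv:2612.15483, 2026.

\bibitem{bm}
R.~Bassirian and K.~Marwaha.
\newblock Superposition detection and QMA with non-collapsing measurements.
\newblock arXiv preprint, 2024.

\bibitem{cglq}
K.-M. Chung, S.~Guo, Q.~Liu, and L.~Qian.
\newblock Tight quantum time-space tradeoffs for function inversion.
\newblock In {\em Proc. IEEE FOCS}, 2020.

\bibitem{gmw}
O.~Goldreich, S.~Micali, and A.~Wigderson.
\newblock Proofs that yield nothing but their validity, or all languages in NP have zero-knowledge proof systems.
\newblock {\em J. of the ACM}, 38(3), 1991.

\bibitem{gsv98}
O.~Goldreich, A.~Sahai, and S.~Vadhan.
\newblock Honest-verifier statistical zero-knowledge equals general statistical zero-knowledge.
\newblock In {\em Proc. ACM STOC}, 1998.

\bibitem{gsv}
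O.~Goldreich, A.~Sahai, and S.~Vadhan.
\newblock Can statistical zero knowledge be made non-interactive? or On the relationship of SZK and NISZK.
\newblock In {\em Proc. CRYPTO}, 1999.

\bibitem{gv}
O.~Goldreich and S.~Vadhan.
\newblock Comparing entropies in statistical zero knowledge with applications to the structure of SZK.
\newblock In {\em Proc. Conference on Computational Complexity}, 1999.

\bibitem{gmr}
S.~Goldwasser, S.~Micali, and C.~Rackoff.
\newblock The knowledge complexity of interactive proof systems.
\newblock {\em SIAM J. Comput.}, 18(1):186--208, 1989.

\bibitem{hill}
J.~H{\aa}stad, R.~Impagliazzo, L.~A. Levin, and M.~Luby.
\newblock A pseudorandom generator from any one-way function.
\newblock {\em SIAM J. Comput.}, 28(4):1364--1396, 1999.

\bibitem{hl}
Z.~Hu and Y.~Liu.
\newblock On quantum interactive proofs with a laconic prover.
\newblock arXiv:2609.39495, 2026.

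\bibitem{jjuw}
R.~Jain, Z.~Ji, S.~Upadhyay, and J.~Watrous.
\newblock QIP = PSPACE.
\newblock {\em J. of the ACM}, 58(6), 2011.

\bibitem{kw}
I.~Kerenidis and R.~de Wolf.
\newblock Exponential lower bound for 2-query locally decodable codes via a quantum argument.
\newblock {\em J. Comput. Sys. Sci.}, 69(3):395--420, 2004.

\bibitem{kobayashi}
H.~Kobayashi.
\newblock Non-interactive quantum perfect and statistical zero-knowledge.
\newblock In {\em Proc. ISAAC}, 2003.

\bibitem{may}
A.~May.
\newblock Conditional disclosure of secrets with polynomial randomness and quantum communication.
\newblock arXiv:2612.12420, 2026.

\bibitem{pw}
C.~Peikert and B.~Waters.
\newblock Lossy trapdoor functions and their applications.
\newblock In {\em Proc. ACM STOC}, 2008.

\bibitem{raz}
R.~Raz.
\newblock Quantum information and the PCP theorem.
\newblock In {\em Proc. IEEE FOCS}, pages 459--468, 2005.

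\bibitem{sv}
A.~Sahai and S.~Vadhan.
\newblock A complete problem for statistical zero knowledge.
\newblock {\em J. of the ACM}, 50(2):196--249, 2003.

\bibitem{sherstov}
A.~A. Sherstov.
\newblock Optimal bounds for sign-representing the intersection of two halfspaces by polynomials.
\newblock {\em Combinatorica}, 33(1):73--96, 2013.

\bibitem{unruh}
D.~Unruh.
\newblock Random oracles and auxiliary input.
\newblock In {\em Proc. CRYPTO}, 2007.

\end{thebibliography}

\end{document}
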